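# Scale-running constants and the Hubble tension: a bound for every metric theory of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the Hubble tension arises because Newton's constant $G$ and the cosmological constant $\Lambda$, and with them $H_0$, take different values on different scales at the same time. We bound the size of any such effect. Our main result is a non-perturbative inequality for the mean flux of standard candles, which uses no field equations and no symmetry, and allows caustics. It assumes that the CMB temperature, corrected for expansion and gravitational redshift, is uniform to a fraction $\varepsilon$ for all observers. In a shell of thickness $\Delta R$, the mean flux then exceeds the value set by the geometry at last scattering by at most a factor $e^{7\varepsilon}(1+8\varepsilon\eta_0/\Delta R)$, where $\eta_0$ is the comoving horizon. This scaling is optimal. A matching lower bound gives a form of Weinberg's flux conjecture with explicit errors. For realistic anisotropies and galaxy motions, no running of the couplings can shift supernova distances relative to acoustic distances by more than about $0.04$ mag, whereas the tension amounts to $0.21\pm0.03$ mag.

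---

The $\Lambda$-CDM model describes most cosmological data with a single Friedmann–Lemaître–Robertson–Walker (FLRW) metric, but two determinations of its present expansion rate disagree. The CMB gives $H_0^{cmb}=(67.4\pm0.5)\ \mathrm{km\,s^{-1}Mpc^{-1}}$ [1], while calibrated supernovae give $H_0^{sn}=(73.17\pm0.86)\ \mathrm{km\,s^{-1}Mpc^{-1}}$ [2]. Briscese [3] has suggested that both values are correct and refer to different length scales $\ell$. For instance, a running Newton's constant would give

$$H_0(\ell)^2=\frac{8\pi}{3}\,G(\ell)\,\rho_0 , \tag{1}$$

where the running is a dependence on scale at fixed time. The argument of [3] is heuristic, and it does not specify the spacetime in which the two measurements take place.

In this Letter we bound the effect in any such spacetime, whatever equations it solves. We find that the mechanism cannot remove the tension unless distant observers see a CMB far less uniform than ours, or galaxies have travelled hundreds of Mpc.

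This does not follow from the known arguments against late-time solutions [4–7]. Their strongest form compares supernovae with baryon acoustic oscillations (BAO) at equal redshift [6]. Besides the reciprocity theorem [8], it uses the fact that the acoustic ruler has physical length $r_d/(1+z)$. That is true in FLRW, but it can fail in other geometries, see e.g. [9] and the example below. A universe whose expansion depends on scale is by construction not FLRW.

The same gap appears in an older problem. Weinberg [10] conjectured that inhomogeneities leave the mean flux of sources unchanged. Ellis, Bassett and Dunsby [11] pointed out that his argument assumes the area of the wavefront to be unchanged. The conjecture has since been supported by perturbation theory and simulations [12–14], and an exact magnification sum rule is known for a given source sphere [15]. Near isotropy of the CMB is a natural way to control the geometry [16,17], but the standard theorem needs bounds on derivatives of the temperature that fail in the real universe [18]. We need no such bounds. We use the CMB photons to measure the light cone directly.

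In what follows $c=1$, and light travels without absorption on the null geodesics of a smooth metric

$$g=a^2(\eta,x)\,\hat g,\qquad \hat g=-d\eta^2+h_\eta . \tag{2}$$

Here $h_\eta$ is an arbitrary family of metrics on a three-manifold $\Sigma$. Every globally hyperbolic metric has this form [19]. To avoid boundary terms we take $\Sigma$ compact and much larger than the horizon. Last scattering occurs at $\eta=0$, we observe from $O=(\eta_0,x_0)$, and $a(O)=1$. Observers at fixed $x$ are said to be at rest. A ray has $\hat g$-affine tangent $k=E(\partial_\eta+e)$, with $e$ a unit vector, and its energy in the rest frame is proportional to $E/a$.

Before the main result, we examine equation (1) as a statement about the mean expansion. Label the slices by a cosmic time $t$, and let $V(t)$ be their physical volume. Let $z$ be the redshift accumulated between $t$ and $t_0$, and let a bar denote the average over the volume of the present slice and over directions. Then

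$$\overline{(1+z)^{-3}}=V(t)/V(t_0). \tag{3}$$

This identity is due to Chernov and Nemirovski [20]. To see it, note that the photons of energy at most $1$ at time $t$ fill a phase-space volume $4\pi V(t)/3$. At $t_0$ their energies are at most $1/(1+z)$, and Liouville's theorem gives (3).

Define the mean redshift factor by $Z^{-3}=\overline{(1+z)^{-3}}$. The present expansion rate on the baseline $\ell=t_0-t$ is the rate at which $Z$ grows at fixed emission time:

$$H_0(\ell)\equiv\frac{\partial\ln Z}{\partial t_0}=\frac{\dot V(t_0)}{3V(t_0)} . \tag{4}$$

For small $\ell$ this is the slope of the Hubble law, and for emission at last scattering it is the cooling rate of the CMB. It is exactly independent of $\ell$, so in this sense (1) holds only for constant $G$.

This does not yet settle the question. We observe from a single place, and supernovae measure fluxes rather than look-back times. We therefore turn to fluxes at $O$.

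Normalize every ray by $E=1$ at $\eta=0$. Our only hypothesis on the geometry is that, on all rays,

$$e^{-\varepsilon}\le E\le e^{\varepsilon}\quad\text{for }0\le\eta\le\eta_0,\qquad \varepsilon\le10^{-2}. \tag{5}$$

If the CMB starts with uniform $aT$, this says that $aT$ stays uniform within $e^{\pm\varepsilon}$, at all events and in all directions. In perturbation theory $\ln E$ is the integrated Sachs–Wolfe term. Imposing (5) away from $O$ is a Copernican assumption, in keeping with the idea that $H_0(\ell)$ is the same for all observers. No bound is placed on $a$, on the curvature, or on derivatives of $E$.

To specify the sources, consider the photons that had energy at most $1$ at $\eta=0$. At a later event, those moving along $e'$ fill the energies up to $E(e')$. Their number current is thus proportional to

$$N=\frac1{4\pi}\int E(e')^3\,(\partial_\eta+e')\,d\Omega' . \tag{6}$$

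By Liouville's theorem $N$ is divergence-free in $\hat g$, and $N=\partial_\eta$ at $\eta=0$. The positive part of a direction cosine has mean $1/4$, so the flow lines of $N$ have speed at most $(e^{6\varepsilon}-1)/4$.

We label the flow lines by their starting point $q$, and spread identical candles over them uniformly in the volume $d^3q$ of $h_0$. This is our version of the usual area-weighted source average [13,14]. Let $r$ be the $h_0$-distance from $x_0$ to $q$, and let $4\pi D_*(r)^2$ be the area of the sphere of radius $r$ in $h_0$. If the universe is flat at last scattering, $D_*=r$.

An image of a candle is a null geodesic from its flow line to $O$, and its depth is $\lambda=\eta_0-\eta$ at emission. A first image has the least depth $\lambda_1$, and $\lambda-\lambda_1$ is the delay of any other image. For each image set $D=D_L/(1+z)$, with the luminosity distance $D_L$ and the redshift referred to the rest frame. Images with delay up to some $\tau\ge0$ are taken to be unresolved, so that the magnification is

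$$\mu(q)=D_*(r)^2\sum_{\lambda-\lambda_1\le\tau}D^{-2}. \tag{7}$$

In FLRW one has $\mu=1$. Brackets denote the average over a shell $R_1\le r\le R_2$ of thickness $\Delta R$, with weight $d^3q/(4\pi D_*^2\Delta R)$. This gives equal weight to equal intervals of $r$. Our main result is the following.

*Assume (5) and set $b=4\varepsilon\eta_0$. If $0<R_1<R_2<\eta_0-b$ and $2b+\tau<\Delta R$, then*

$$f\,e^{-7\varepsilon}\left(1-\frac{2b+\tau}{\Delta R}\right)\le\langle\mu\rangle\le e^{7\varepsilon}\left(1+\frac{2b+\tau}{\Delta R}\right). \tag{8}$$

*Here $f$ is the fraction of the sky, averaged over $R_1+b+\tau\le\lambda\le R_2-b$, that is covered by images of delay at most $\tau$.*

Without multiple imaging $f=1$, and (8) is Weinberg's conjecture for a shell, with explicit errors. The upper bound holds however strong the lensing is. The proof has three steps.

The first step is a persistence property of the causal past $J^-$. Let $P_u$ and $Q_u$ be piecewise $C^1$ paths of events, with right derivatives $P'$ and $Q'$. Suppose that

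$$-\hat g(k,Q')>-\hat g(k,P') \tag{9}$$

for every null geodesic from $P_u$ to $Q_u$, and for every future null $k$ when $P_u=Q_u$. We claim that once $P_u\in J^-(Q_u)$, this remains true as $u$ increases.

The causal relation is closed in a globally hyperbolic spacetime [21], so it suffices to extend it slightly beyond any $u$ at which it holds. If a timelike curve joins the two events, this is immediate. If they coincide, (9) says that $Q'-P'$ is future timelike, and the claim again follows. Otherwise they are joined by a null geodesic [21]. Choose a variation field $W$ along it with end values $P'$ and $Q'$, adding a multiple of $\partial_\eta$ so that $\hat g(k,W)$ is linear in the affine parameter. By (9), the first variation of the squared tangent is $2\,\nabla_k[\hat g(k,W)]<0$ along the whole curve. The varied curves are therefore timelike, which proves the claim.

The second step relates depth to primordial distance. A worldline $A(\eta)$ with velocity $v$ has $-\hat g(k,dA/d\eta)=E(1-e\cdot v)$. By (5), this lies between the rates of the two clocks

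$$\theta_A^\pm(\eta)=\int_0^\eta e^{\pm\varepsilon}(1\pm|v|)\,d\eta' . \tag{10}$$

The two rates add up to at least $2$, so $|\theta_A^\pm-\eta|\le\delta_A$, where $\delta_A=\theta_A^+-\eta$ is evaluated at the latest time considered. Let $A$ and $B$ be timelike worldlines that start at $h_0$-distance $r_{AB}$. We show that

$$\begin{aligned}
s'-s>r_{AB}+\delta_A+\delta_B&\ \Longrightarrow\ A(s)\in J^-(B(s')),\\
A(s)\in J^-(B(s'))&\ \Longrightarrow\ s'-s\ge r_{AB}-\delta_A-\delta_B .
\end{aligned} \tag{11}$$

The region $\eta<0$ plays no role in (11), so we replace it by the static metric $-d\eta^2+h_0$. There we continue the worldlines at rest, with $E=1$ and $\theta^\pm=\eta$. Smoothing the junction in a thin layer changes $E$ and $h_0$ by amounts that vanish with its width, and (11) passes to the limit. In the static region, two events on $A$ and $B$ are causally related exactly when their time difference is at least $r_{AB}$.

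For the second line of (11), slide both events backwards. Let $\theta_A^-$ decrease at unit rate and $\theta_B^+$ at rate $1-\zeta$, with $0<\zeta<1/2$. Then

$$-\hat g(k,P')\le-1<-(1-\zeta)\le-\hat g(k,Q'),$$

so the events stay causally related. After a parameter interval $u_1$, which can be chosen independent of $\zeta$, both lie in the static region. Hence $\theta_B^+(s')-\theta_A^-(s)+\zeta u_1\ge r_{AB}$, and we let $\zeta\to0$.

For the first line, start in the static region, at clock readings $\theta_A^+(s)-u_1$ and $\theta_B^-(s')-(1+\zeta)u_1$. For small $\zeta$ their difference exceeds $r_{AB}$, so these events are causally related. Advance $\theta_A^+$ at unit rate and $\theta_B^-$ at rate $1+\zeta$. Condition (9) holds again, and the events arrive at $A(s)$ and $B(s')$. This proves (11).

Now take $B$ to be the worldline at rest through $O$, and $A$ a flow line. The speed bound below (6) gives

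$$\delta_A+\delta_B\le\Big[2(e^\varepsilon-1)+\tfrac14e^\varepsilon(e^{6\varepsilon}-1)\Big]\eta_0\le b . \tag{12}$$

By (11), every flow line with $r<\eta_0-b$ starts inside $J^-(O)$. Its last event in $J^-(O)$ is joined to $O$ by a null geodesic, which is a first image. The two lines of (11) then give, for every flow line that meets $J^-(O)$,

$$|\lambda_1-r|\le b . \tag{13}$$

The third step counts the CMB photons that cross our light cone. Let $X(\Omega,\lambda)$ be the event at depth $\lambda$ on the ray seen in direction $\Omega$, and let $\Phi(\Omega,\lambda)$ be the label of the flow line through it. The contraction of $N$ with the volume form of $\hat g$ is a closed three-form that annihilates $N$. It is therefore invariant under the flow, and equals the pull-back of $d^3q$.

We have $\partial_\lambda X=-(\partial_\eta+e)$. The two angular derivatives of $X$ lie in the slice, are orthogonal to $e$, and span an area $\hat D^2$ per unit solid angle, where $\hat D$ is the area distance in $\hat g$. Thus the Jacobian of $\Phi$ is $\nu\hat D^2$, with

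$$\nu=\frac1{4\pi}\int E(e')^3\,(1-e\cdot e')\,d\Omega'\in[e^{-3\varepsilon},e^{3\varepsilon}] . \tag{14}$$

The zeros of $\hat D$, which are the caustics, are isolated on each ray. They have zero measure, and so do their images under $\Phi$.

For emission at $S$, the physical area distance is $a_S\hat D$ and $1+z=E_S/(a_SE_O)$. Reciprocity [8] then gives $D=(E_S/E_O)\hat D$. The factor $a$ has cancelled, and $D/\hat D$ lies within $e^{\pm2\varepsilon}$.

We now change variables with multiplicity, in the spirit of [15]. For any measurable set $U$ of pairs $(\Omega,\lambda)$,

$$\int d^3q\sum_{\Phi^{-1}(q)\cap U}D^{-2}=\int_U\nu\,\frac{\hat D^2}{D^2}\,d\Omega\,d\lambda , \tag{15}$$

and the last integrand lies within $e^{\pm7\varepsilon}$.

Let $U$ consist of the images, with delay at most $\tau$, of the candles in the shell. The left side of (15) is then $4\pi\Delta R\,\langle\mu\rangle$. By (13), every point of $U$ has $R_1-b\le\lambda\le R_2+b+\tau$, which gives the upper bound in (8). Also by (13), $U$ contains every image of delay at most $\tau$ with $R_1+b+\tau\le\lambda\le R_2-b$, which gives the lower bound. This completes the proof.

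To compare with observations, set $\tau=0$, take $h_0$ flat, and let the supernovae sit in moving galaxies. Consider a galaxy that passes through the emission event with speed $v$, having travelled a comoving path $d=\int|v|\,d\eta$. Let $\chi$ be its primordial distance from $x_0$. The second line of (11), applied at the event where the galaxy meets the flow line, gives $|\chi-r|\le b+e^\varepsilon d$. Its motion changes $\ln D$ by at most $\operatorname{artanh}v$. Jensen's inequality, $\langle\ln\mu\rangle\le\ln\langle\mu\rangle$, then turns (8) into

$$\Big\langle\ln\frac{\chi}{D}\Big\rangle\le\frac{7\varepsilon}2+\frac b{\Delta R}+\Big\langle\frac{b+e^\varepsilon d}{r}\Big\rangle+\langle\operatorname{artanh}v\rangle . \tag{16}$$

We identify $\chi$ with the BAO distance. The ruler is imprinted with a fixed length $r_d$ in $h_0$, so a shell of galaxies at $\chi$ contains $4\pi\chi^2/r_d^2$ ruler cells. When the galaxies are singly imaged, these cells cover the sky once, whatever the later geometry. The left side of (16) is therefore the mean logarithmic mismatch between BAO and supernova distances, with the sign that the tension requires.

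As inputs we take $\eta_0=14$ Gpc and $\varepsilon=2\times10^{-4}$. The latter is five times the rms anisotropy of our sky without the dipole, and gives $b=11.2$ Mpc. At each distance we allow a mean path $d=20$ Mpc and a mean speed of $600\ \mathrm{km\,s^{-1}}$, typical of large-scale flows. For $R_1=2$ Gpc and $R_2=4$ Gpc, roughly $0.5<z<1.3$, equation (16) reads

$$\Big\langle\ln\frac\chi D\Big\rangle\le0.0007+0.0056+0.0108+0.0020\simeq0.019 , \tag{17}$$

or $0.042$ mag. This worst case lets every error act coherently in the favourable direction.

From DESI DR2 and Pantheon+, Ref. [6] finds $M_B+5\log_{10}(r_d/\mathrm{Mpc})=-8.61\pm0.02$, where $M_B$ is the supernova absolute magnitude. The ladder and CMB calibrations give $-8.404\pm0.021$. The mismatch, fitted as a constant, is thus $0.206\pm0.029$ mag, and more than $5\sigma$ remains after subtracting all of (17). Equivalently, the inverse-ladder value $H_0=66.6\pm0.7$ of [6] can rise at most to $(67.9\pm0.7)\ \mathrm{km\,s^{-1}Mpc^{-1}}$. With the other inputs fixed, reaching the central value of the mismatch requires $\varepsilon>1.6\times10^{-3}$ or $d>230$ Mpc.

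The dependence of (16) on $\varepsilon$ and $d$ cannot be improved beyond numerical factors. The term $d/r$ is attained to first order in flat FLRW, by galaxies displaced towards us. For the term in $\varepsilon$, take $a=a(\eta)$ and

$$h_\eta=n^2\,d\mathbf x^2,\qquad n=1-\alpha\,\frac{\eta}{\eta_0}\,\varphi(|\mathbf x|) . \tag{18}$$

Here $\varphi=1$ up to a radius $R$, and it decreases smoothly to zero at a slightly larger radius $R'$. Put the observer at the centre and the galaxies at rest.

Inside the radius $R$, the product $En$ is conserved and $\hat D=n_S\chi$, so that $D=(1-\alpha)\chi$ exactly. Along any ray $d\ln E/d\eta=\alpha\varphi/(n\eta_0)$. As $\alpha\to0$ the rays become straight, which gives $\varepsilon\simeq2\alpha R'/\eta_0$. Therefore

$$\ln\frac\chi D\simeq\frac{\varepsilon\eta_0}{2R'} , \tag{19}$$

which is of the order of $b/\Delta R$ for the shell $R/2\le r\le R$.

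This example also shows that a hypothesis like (5) is necessary. Reciprocity and photon conservation hold in (18), and the central observer sees an isotropic CMB. Yet supernova and BAO distances differ by a constant factor, which for $\alpha\simeq0.09$ is the observed one. The price is a non-uniformity of several percent in the CMB seen by other observers.

We can now return to the three scenarios of [3]: coarse graining of small-scale inhomogeneities, the running vacuum energy of a scalar field, and six-derivative gravity. In each of them, the running affects the equations that determine the metric, while light still follows that metric. Since those equations never enter (4), (8) or (16), all three scenarios are covered, for any running functions $G(\ell)$ and $\Lambda(\ell)$. In particular, the scalar mass $m\sim10^{-2}$ eV found in [3] is not supported, because it comes from inserting two different values of $H_0$ in the Friedmann equation.

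In summary, the mean expansion rate does not run with scale, and the uniformity of the CMB limits how far a single observer's supernova distances can fall below the acoustic ones. The bound (16) extends the inverse distance ladder from FLRW to arbitrary metrics satisfying (5). With the inputs of (17), it leaves room for about one fifth of the tension at most.

We end with the limits of the result. Condition (5) concerns all rays, so it refers to a metric in which compact objects have been smoothed. The comparison with data assumes that the supernovae fairly sample the shell, and that the measured mismatch is representative of the whole sky. The values of $\varepsilon$, $d$ and $v$ are inputs, and we have made no new fit. Finally, we have held the two calibrations fixed. Couplings that change $r_d$, or that make distant supernovae intrinsically brighter than nearby ones [22], are not excluded by our argument, although the latter have their own constraints [23]. Such effects would bias one of the two measurements, rather than give the universe two expansion rates at the same time.
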